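\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\cpr}{\vee}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The string topology coproduct on projective spaces]{A short computation of the string topology coproduct on complex and quaternionic projective space}
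\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Stegemeyer's formulas for the string topology coproduct on the rational loop homology of $\CC P^n$ and $\HH P^n$.
A linear homotopy shows that the coproduct cuts Ziller's broken geodesics where they pass through their basepoint without a corner.
The formulas, including their signs, can then be read off from the diagonal class of the unit tangent bundle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a compact symmetric space $M$, Morse theory provides concrete representatives for the homology of the free loop space $\Lambda M$.
Building on work of Bott and Samelson \cite{BS}, Ziller \cite{Zil} attaches to each critical manifold of the energy a closed manifold of broken geodesics, now called a \textit{completing manifold}.
For $M=\CC P^n$ or $\HH P^n$ one obtains a manifold $\Gamma_k$ for every multiplicity $k\geq 1$.
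It carries classes $A_k^i$ and $B_k^i$, $0\leq i\leq n-1$, and together these form a basis of $\Ho_\bullet(\Lambda M,M;\QQ)$.

The string topology coproduct $\cpr$ of Sullivan \cite{Sul} and Goresky and Hingston \cite{GH} cuts a loop at the times when it returns to its basepoint.
For projective spaces, Goresky and Hingston determined the dual product on level cohomology.
Stegemeyer \cite[Theorem 7.5]{Ste} computed the coproduct itself, and the purpose of this article is to give a simpler proof of his result.

\begin{thm}[Theorem \ref{thm_main}]
Let $M=\KK P^n$ with $\KK\in\{\CC,\HH\}$ and $n\geq 1$. For all $k\geq 1$ and $0\leq i\leq n-1$,
$$ \cpr A_k^i=\sum_{m=1}^{k-1}\sum_{j=0}^i A_m^j\times A_{k-m}^{i-j}
\qquad\text{and}\qquad
\cpr B_k^i=\sum_{m=1}^{k-1}\sum_{j=0}^i \big(B_m^j\times A_{k-m}^{i-j}-A_m^j\times B_{k-m}^{i-j}\big). $$
\end{thm}

The proof in \cite{Ste} determines the cohomology ring of $\Gamma_k$ and expands a pulled-back Thom class in a basis, testing each coefficient on a cycle built for the purpose.
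The result is then identified by means of completing manifolds in the figure-eight space.
More recently, Cieliebak, Oancea and Shelukhin \cite{COS} computed the loop cohomology algebra of these spaces over every field, together with its BV operator.
Their route goes through Rabinowitz Floer homology, its Poincar\'e duality and splitting theorems, a theorem of Uebele, and earlier computations of the Chas-Sullivan algebra.

Our proof rests on two explicit homotopies.
Near a return to its basepoint, a loop in $\Gamma_k$ consists of two segments, with incoming direction $v$ and outgoing direction $u$.
The first homotopy replaces this corner by its chord.
The chord meets the basepoint exactly when $u=v$, and the family of chords does so transversally.
The coproduct is therefore an intersection with the diagonal of the unit tangent bundle $SM$.
The second homotopy slides part of a loop along the rest, and shows that in homology the final direction of a loop may be replaced by its initial direction.
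Beyond this we use only the Gysin sequence and oriented transversality.
The only cohomology ring to be computed is that of $SM$, and no structural property of the coproduct is needed.

Several ingredients are borrowed.
The restriction to short intervals around the return times, the decomposition $\Gamma_k=\Gamma_m\times_M\Gamma_{k-m}$ and the role of the diagonal of $SM$ in the answer all appear in \cite{Ste}.
Computing the coproduct as a transverse intersection is a known method, see Hingston and Wahl \cite[Proposition 3.7]{HW}.
It has been applied to odd spheres in \cite{HW}, and to perturbed cycles of based loops on spheres by Meier \cite[Section 5.4]{Mei}.
The second homotopy is a variant of the one with which Chas and Sullivan \cite{CS} prove that the loop product is commutative.

Sections \ref{sec_coproduct} and \ref{sec_ziller} define the coproduct and the manifolds $\Gamma_k$.
The proof occupies Sections \ref{sec_classes} and \ref{sec_computation}, and Section \ref{sec_product} records the dual statement.
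Appendix \ref{app} checks that our classes are those of \cite{Ste}.

\section{The string topology coproduct}\label{sec_coproduct}

All coefficients are rational. We use the sign conventions of \cite[Chapter VI]{Bre}, so that
$$ (a\cup b)\cap z=a\cap(b\cap z)\qquad\text{and}\qquad (a\times b)\cap(y\times z)=(-1)^{|b||y|}(a\cap y)\times(b\cap z). $$
We also use the following standard fact, see \cite[Section VI.11]{Bre}.
Let $X$ be a compact oriented manifold and let $W\subseteq Y$ be a closed cooriented submanifold with Thom class $\nu$.
If a smooth map $g\colon X\to Y$ is transverse to $W$ and $g(\partial X)\cap W=\emptyset$, then
\begin{equation}\label{eq_transverse}
 g^*\nu\cap[X]=[g^{-1}(W)]\in \Ho_\bullet(X).
\end{equation}
Here $g^{-1}(W)$ is oriented so that its normal space, followed by its tangent space, gives the orientation of $X$.

Let $M$ be a closed oriented Riemannian manifold of even dimension $N$.
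Put $I=[0,1]$, write $\Lambda=\Lambda M$ for the space of $H^1$-loops $I\to M$, and identify $M$ with the constant loops.
Choose small numbers $0<\epsilon_0<\epsilon$ below the injectivity radius.
Using the function $\rho(\gamma,s)=\mathrm{d}(\gamma(0),\gamma(s))$ on $\Lambda\times I$, set
$$ F=\{\rho=0\},\qquad U=\{\rho<\epsilon\},\qquad U'=\{\epsilon_0\leq\rho<\epsilon\},\qquad C=\Lambda\times\partial I\cup M\times I. $$
Let $\tau\in\Ho^N(U,U')$ be the pullback of the Thom class of $TM$ under
$$ e\colon (U,U')\to(TM,TM\smallsetminus M),\qquad e(\gamma,s)=\exp_{\gamma(0)}^{-1}\gamma(s). $$
Hingston and Wahl construct a retraction $R\colon U\to F$ in \cite[Section 1.5]{HW}. We only need that it is the identity on $F$.
The map $\mathrm{cut}\colon F\to\Lambda\times\Lambda$ sends $(\gamma,s)$ to $(\gamma|_{[0,s]},\gamma|_{[s,1]})$, both loops being rescaled to $I$.

\begin{definition}[{\cite[Section 1.5]{HW}}]\label{def_coproduct}
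The \textit{string topology coproduct} $\cpr$ is the composition
\begin{align*}
\Ho_\bullet(\Lambda,M)&\xrightarrow{\ \times[I]\ }\Ho_{\bullet+1}(\Lambda\times I,\,C\cup\{\rho\geq\epsilon_0\})\cong\Ho_{\bullet+1}(U,\,C\cup U')\\
&\xrightarrow{\ \tau\cap\ }\Ho_{\bullet+1-N}(U,C)\xrightarrow{\ (\mathrm{cut}\circ R)_*\ }\Ho_{\bullet+1-N}(\Lambda\times\Lambda,\,\Lambda\times M\cup M\times\Lambda),
\end{align*}
where the isomorphism is excision.
\end{definition}

\section{Ziller's completing manifolds}\label{sec_ziller}

For the rest of the article $M=\KK P^n$, with a fixed orientation.
Put $\lambda=\dim_\RR\KK-1$, so that $\lambda$ is odd and $N=(\lambda+1)n$ is even.
We scale the symmetric metric so that prime closed geodesics have length $1$.
For a unit vector $u\in S_pM$ let $\gamma_u(t)=\exp_p(tu)$.
We need three classical facts, see \cite[Chapter 3]{Bes}.
\begin{itemize}
\item The geodesic $\gamma_u$ has period $1$, and $\mathrm{d}(p,\gamma_u(t))=\dist(t,\ZZ)$.
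\item The map $u\mapsto\gamma_u(\frac12)$ is the Hopf fibration of $S_pM$ over the cut locus $\KK P^{n-1}$, with fiber $\mathbb{S}^\lambda$. We write $u\sim v$ if $u,v\in S_pM$ lie in the same fiber.
\item Parallel transport along a geodesic is the differential of an isometry, so it preserves $\sim$.
\end{itemize}

Let $P=\{(u,v)\mid u\sim v\}$.
This is a bundle over $M$ with fibers $P_p\cong\mathbb{S}^{N-1}\times\mathbb{S}^\lambda$.
A point $x=(u,v)\in P_p$ determines a loop $c_x$ at $p$, equal to $\gamma_u$ on $[0,\frac12]$ and to $\gamma_v$ on $[\frac12,1]$.
This loop leaves $p$ with velocity $u$ and returns with velocity $v$.

\begin{definition}
For $k\geq1$, \textit{Ziller's completing manifold} is the $k$-fold fiber product $\Gamma_k=P\times_M\dots\times_MP$ together with the map
$$ f_k\colon\Gamma_k\to\Lambda,\qquad f_k(x_1,\dots,x_k)=c_{x_1}*\dots*c_{x_k}. $$
\end{definition}

Concatenations are always parametrized on $I$ with constant speed.
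We write $x_j=(u_j,v_j)$ and regard the coordinates $u_j$ and $v_j$ as submersions $\Gamma_k\to SM$.

Orient $S_pM$ as the boundary of the unit ball, with the outward normal first, and orient $SM$ locally as $M\times S_pM$.
Since $M$ is simply connected, the fibers $P_p$ can be oriented coherently.
We fix either of the two choices and orient $\Gamma_k$ locally as $M\times (P_p)^k$.
All these factors have even dimension. Thus their order is irrelevant, and $\dim\Gamma_k$ is even.

\section{Cohomology classes on the completing manifolds}\label{sec_classes}

The Euler characteristic $n+1$ of $M$ is non-zero, so the Gysin sequence of $SM\to M$ gives
$$ \Ho^\bullet(SM)=\QQ[\alpha,\beta]/(\alpha^n,\beta^2),\qquad |\alpha|=\lambda+1,\quad|\beta|=N+\lambda, $$
where $\alpha$ is pulled back from $M$.
Note that $|\beta|$ is odd and that $\Ho^N(SM)=0$.
We normalize $\beta$ by $\langle\alpha^{n-1}\beta,[SM]\rangle=1$.

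\begin{definition}\label{def_classes}
For $\omega\in\Ho^\bullet(\Gamma_k)$ and $\phi\in\Ho^\bullet(SM)$ define classes in $\Ho_\bullet(\Lambda,M)$ by
$$ \Phi_k(\omega)=(f_k)_*(\omega\cap[\Gamma_k])\qquad\text{and}\qquad Z_k(\phi)=\Phi_k(u_1^*\phi). $$
For $0\leq i\leq n-1$ set $A_k^i=Z_k(\alpha^{n-1-i}\beta)$ and $B_k^i=Z_k(\alpha^{n-1-i})$.
\end{definition}

\begin{remark}\label{rem_basis}
Ziller \cite{Zil} shows that $\Gamma_k$, with the retraction $u_1$, completes the critical manifold of $k$-fold closed geodesics, which is a copy of $SM$.
As $\Gamma_k$ and $SM$ are orientable, it follows that the classes $A_k^i$ and $B_k^i$ form a basis of $\Ho_\bullet(\Lambda,M)$, see \cite[Lemma 6.2]{Oan}.
Theorem \ref{thm_main} therefore determines the whole coproduct. Its proof does not use this remark.
\end{remark}

The definition of $Z_k$ singles out the initial direction $u_1$ of a loop. The next lemma lets us use the final direction $v_k$ as well.

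\begin{lemma}\label{lemma_slide}
For all $\phi,\psi\in\Ho^\bullet(SM)$ we have $\Phi_k(u_1^*\phi\cup v_k^*\psi)=Z_k(\phi\psi)$.
\end{lemma}

\begin{proof}
Since $\alpha$ comes from $M$, all the maps $u_j$ and $v_j$ pull it back to the same class, which we again call $\alpha$.
The Gysin sequence of the orientable $\mathbb{S}^\lambda$-bundle $u\colon P\to SM$ contains
$$ \Ho^{N+\lambda}(SM)\xrightarrow{\ u^*\ }\Ho^{N+\lambda}(P)\longrightarrow\Ho^N(SM)=0. $$
So $v^*\beta$ is a multiple of $u^*\beta$, and restriction to the section $\{u=v\}$ shows that $v^*\beta=u^*\beta$.
On $\Gamma_k$ we may thus write $\beta_j=u_j^*\beta=v_j^*\beta$.
This settles the case $k=1$. For $k\geq2$ it remains to show that
\begin{equation}\label{eq_exchange}
 \Phi_k(\alpha^a\beta_k)=\Phi_k(\alpha^a\beta_1)\qquad\text{and}\qquad\Phi_k(\alpha^a\beta_1\beta_k)=0\qquad\text{for all }a\geq0.
\end{equation}

For $x\in\Gamma_k$ let $\Pi_t$ be parallel transport along $c_{x_k}|_{[0,t]}$, acting on the fibers of $P$.
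Define a diffeomorphism of $\Gamma_k$ over $M$ by
$$ h(x_1,\dots,x_k)=(x_k,\Pi_1x_2,\dots,\Pi_1x_{k-1},x_1). $$
It preserves the orientation, because the fibers of $P$ have even dimension and $\Pi_t$ preserves their orientation by continuity in $t$.
Consider the homotopy
$$ G_t(x)=c_{x_k}|_{[0,t]}*c_{\Pi_tx_2}*\dots*c_{\Pi_tx_{k-1}}*c_{x_k}|_{[t,1]}*c_{x_1},\qquad t\in[0,1]. $$
The loop $G_0(x)$ is $f_k(x)$ rotated by $1/k$, and $G_1=f_k\circ h$. Hence $f_k\simeq f_k\circ h$, and
$$ \Phi_k(h^*\omega)=(f_k)_*h_*(h^*\omega\cap[\Gamma_k])=\Phi_k(\omega)\qquad\text{for all }\omega\in\Ho^\bullet(\Gamma_k). $$
Now $h^*$ fixes $\alpha$ and exchanges $\beta_1$ with $\beta_k$. Since $\beta_k\beta_1=-\beta_1\beta_k$, both identities in \eqref{eq_exchange} follow.
\end{proof}

We shall also need the diagonal class of $SM$.
Coorient the diagonal in $SM\times SM$ by the second factor, and let $\delta\in\Ho^{2N-1}(SM\times SM)$ be the image of its Thom class.

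\begin{lemma}\label{lemma_diagonal}
We have $\delta=\sum_{a=0}^{n-1}\big(\alpha^a\times\alpha^{n-1-a}\beta-\alpha^a\beta\times\alpha^{n-1-a}\big)$.
\end{lemma}

\begin{proof}
For degree reasons $\delta=\sum_a(r_a\,\alpha^a\times\alpha^{n-1-a}\beta+r_a'\,\alpha^a\beta\times\alpha^{n-1-a})$ with $r_a,r'_a\in\QQ$, and the coorientation gives $r_0=1$.
The two projections are homotopic on a tubular neighborhood of the diagonal, so $(\phi\times1)\cup\delta=(1\times\phi)\cup\delta$ for all $\phi$.
Taking $\phi=\alpha$ shows that all $r_a$ are equal, and taking $\phi=\beta$ gives $r_a'=-r_a$.
\end{proof}

\section{Computation of the coproduct}\label{sec_computation}

For $1\leq m\leq k-1$ consider the set of loops which have no corner at their $m$-th return,
$$ D_m=\{v_m=u_{m+1}\}\ \subseteq\ \Gamma_k=\Gamma_m\times_M\Gamma_{k-m}\ \subseteq\ \Gamma_m\times\Gamma_{k-m}. $$
It is a closed submanifold of $\Gamma_k$, and $du_{m+1}-dv_m$ identifies its normal space with the tangent space of $S_pM$.
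We orient $D_m$ by
\begin{equation}\label{eq_orientation}
 T\Gamma_k=T(S_pM)\oplus TD_m .
\end{equation}

\begin{prop}\label{prop_corner}
For every $\omega\in\Ho^\bullet(\Gamma_k)$ we have
$$ \cpr\,\Phi_k(\omega)=\sum_{m=1}^{k-1}(f_m\times f_{k-m})_*\big(\omega|_{D_m}\cap[D_m]\big). $$
\end{prop}

\begin{proof}
By naturality, the excision and the cap product in Definition \ref{def_coproduct} can be carried out on $\Gamma_k\times I$.
We keep the names $e$ and $\tau$ for the pullbacks under $f_k\times\id$.
Since $\rho(f_k(x),s)=\dist(ks,\ZZ)$, excision replaces $[I]$ by the sum of the classes of the disjoint intervals
$$ I_m=\{s\in I\mid |ks-m|\leq\epsilon_0\},\qquad 0\leq m\leq k. $$
For $m=0$ and $m=k$ the cap product with $\tau$ lies in $\Ho_\bullet(\Gamma_k\times I_m,\Gamma_k\times\{\frac mk\})=0$.

Let $1\leq m\leq k-1$. Write $v=v_m$ and $u=u_{m+1}$, and use the coordinate $t=(ks-m)/\epsilon_0\in[-1,1]$ on $I_m$.
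On $\Gamma_k\times I_m$ we have
$$ e(x,t)=\epsilon_0tv\quad\text{for }t\leq0,\qquad e(x,t)=\epsilon_0tu\quad\text{for }t\geq0. $$
The chord
$$ e'(x,t)=\tfrac{\epsilon_0}{2}\big((1+t)u-(1-t)v\big) $$
lies in the same fiber of $TM$ and agrees with $e$ for $t=\pm1$.
The linear homotopy between the two maps shows that $\tau\in\Ho^N(\Gamma_k\times I_m,\Gamma_k\times\partial I_m)$ is also the pullback of the Thom class under $e'$.

As $u$ and $v$ are unit vectors, $e'$ vanishes exactly when $t=0$ and $u=v$, that is, on $D_m\times\{\frac mk\}$.
At such a point its vertical derivative is
$$ \epsilon_0\,u\,dt+\tfrac{\epsilon_0}{2}(du-dv). $$
This maps the normal space $\RR\partial_t\oplus T_u(S_pM)$ isomorphically onto $T_pM=\RR u\oplus T_u(S_pM)$ and preserves the orientation.
In particular $e'$ is transverse to the zero section.
Since $\dim\Gamma_k$ is even, \eqref{eq_orientation} shows that $\Gamma_k\times I_m$ is oriented as $\RR\partial_t\oplus T_u(S_pM)\oplus TD_m$.
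So \eqref{eq_transverse} gives $\tau\cap[\Gamma_k\times I_m]=[D_m]\times[\frac mk]$.
Because $\tau$ has even degree, it follows that
$$ \tau\cap\big((\omega\cap[\Gamma_k])\times[I_m]\big)=(\omega\times1)\cap\big(\tau\cap[\Gamma_k\times I_m]\big)=\big(\omega|_{D_m}\cap[D_m]\big)\times[\tfrac mk]. $$
Finally, $f_k\times\id$ maps $\Gamma_k\times\{\frac mk\}$ into $F$, where $R$ is the identity, and $\mathrm{cut}(f_k(x),\frac mk)=(f_m\times f_{k-m})(x)$.
\end{proof}

\begin{theorem}\label{thm_main}
Let $M=\KK P^n$ with $\KK\in\{\CC,\HH\}$ and $n\geq 1$. For all $k\geq 1$ and $0\leq i\leq n-1$,
$$ \cpr A_k^i=\sum_{m=1}^{k-1}\sum_{j=0}^i A_m^j\times A_{k-m}^{i-j}
\qquad\text{and}\qquad
\cpr B_k^i=\sum_{m=1}^{k-1}\sum_{j=0}^i \big(B_m^j\times A_{k-m}^{i-j}-A_m^j\times B_{k-m}^{i-j}\big). $$
\end{theorem}

\begin{proof}
The manifold $D_m$ is the preimage of the diagonal under the submersion
$$ v_m\times u_1\colon\Gamma_m\times\Gamma_{k-m}\to SM\times SM. $$
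Along $D_m$ we have, as oriented vector spaces,
$$ T(\Gamma_m\times\Gamma_{k-m})=T_pM\oplus T\Gamma_k=T_pM\oplus T(S_pM)\oplus TD_m=T(SM)\oplus TD_m, $$
where $T_pM$ moves the basepoint of the second loop and $T(S_pM)$ moves its initial direction.
The first equality holds because $M$ and $P_p$ have even dimension, and the second is \eqref{eq_orientation}.
Hence \eqref{eq_transverse} gives $[D_m]=(v_m\times u_1)^*\delta\cap[\Gamma_m\times\Gamma_{k-m}]$.

Let $\phi\in\Ho^\bullet(SM)$. The class $u_1^*\phi$ on $\Gamma_k$ is the restriction of $u_1^*\phi\times1$, so Proposition \ref{prop_corner} yields
$$ \cpr Z_k(\phi)=\sum_{m=1}^{k-1}(f_m\times f_{k-m})_*\Big(\big((u_1^*\phi\times1)\cup(v_m\times u_1)^*\delta\big)\cap\big([\Gamma_m]\times[\Gamma_{k-m}]\big)\Big). $$
Insert the expression for $\delta$ from Lemma \ref{lemma_diagonal}.
The cap products split without signs since $\dim\Gamma_m$ is even, and Lemma \ref{lemma_slide} applies to the first factors. We obtain
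\begin{align*}
\cpr Z_k(\phi)&=\sum_{m=1}^{k-1}\sum_{a=0}^{n-1}\Big(\Phi_m\big(u_1^*\phi\cup v_m^*\alpha^a\big)\times A_{k-m}^a-\Phi_m\big(u_1^*\phi\cup v_m^*(\alpha^a\beta)\big)\times B_{k-m}^a\Big)\\
&=\sum_{m=1}^{k-1}\sum_{a=0}^{n-1}\Big(Z_m(\phi\alpha^a)\times A_{k-m}^a-Z_m(\phi\alpha^a\beta)\times B_{k-m}^a\Big).
\end{align*}
Now take $\phi=\alpha^{n-1-i}\beta$ or $\phi=\alpha^{n-1-i}$.
In both cases the terms with $a>i$ vanish because $\alpha^n=0$.
In the first case the subtracted terms vanish as well, because $\beta^2=0$.
Setting $j=i-a$ gives the two formulas.
\end{proof}

\begin{remark}
The same proof applies to the Cayley plane, with $(n,\lambda)=(2,7)$, and to spheres of even dimension $N$, with $(n,\lambda)=(1,N-1)$.
The three facts in Section \ref{sec_ziller} and the description of $\Ho^\bullet(SM)$ hold for these spaces, and $P_p$ is still an orientable $\mathbb{S}^\lambda$-bundle over $\mathbb{S}^{N-1}$. We never used that it is a product.
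\end{remark}

\section{The cohomology product}\label{sec_product}

The Goresky-Hingston product $\circledast$ on $\Ho^\bullet(\Lambda,M)$ is the transpose of $\cpr$, where we pair $x\otimes y$ with $X\times Y$ to give $\langle x,X\rangle\langle y,Y\rangle$.
Let $\sigma_k^i$, $\mu_k^i$ be the basis dual to the basis $A_k^i$, $B_k^i$ of Remark \ref{rem_basis}, and put $\sigma_k^i=\mu_k^i=0$ for $i\geq n$.
Transposing Theorem \ref{thm_main} recovers \cite[Theorem 8.1]{Ste}.

\begin{cor}
The Goresky-Hingston product of $\KK P^n$ is given by
$$ \sigma_k^i\circledast\sigma_l^j=\sigma_{k+l}^{i+j},\qquad \mu_k^i\circledast\sigma_l^j=-\sigma_k^i\circledast\mu_l^j=\mu_{k+l}^{i+j},\qquad\mu_k^i\circledast\mu_l^j=0. $$
Thus the $2n$ classes $\sigma_1^i$, $\mu_1^i$ generate $\Ho^\bullet(\Lambda,M)$ under $\circledast$, and no power of $\sigma_1^0$ vanishes.
\end{cor}

\appendix
\section{Comparison of conventions}\label{app}

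We check that Theorem \ref{thm_main} is the statement of \cite[Theorem 7.5]{Ste}, with the same classes and signs.

\textit{The manifolds.}
Write $M=G/K$, where $K$ is the stabilizer of a point $p_0$, and fix $w\in S_{p_0}M$.
Let $K_\gamma$ and $K_a$ be the stabilizers in $K$ of $w$ and of $a=\gamma_w(\frac12)$.
In \cite{Ste} the completing manifold is presented as
$$ G\times_{K_\gamma}K_a\times_{K_\gamma}K\times_{K_\gamma}\dots\times_{K_\gamma}K_a/K_\gamma, $$
with $2k$ factors.
The orbits of $w$ under $G$, $K$ and $K_a$ are $SM$, $S_{p_0}M$ and $\{v\mid v\sim w\}$. Therefore
$$ [g_0,\dots,g_{2k-1}]\longmapsto(u_1,v_1,\dots,u_k,v_k)=(g_0w,\ g_0g_1w,\ \dots,\ g_0\cdots g_{2k-1}w) $$
is a diffeomorphism onto our $\Gamma_k$.
It identifies the two maps $f_k$, and it turns the retraction $p_{L,k}$ of \cite{Ste} into $u_1$.

\textit{The classes.}
In \cite{Ste}, $A_k^i$ and $B_k^i$ are the images under $(f_k)_*\circ(p_{L,k})_!$ of the homology classes dual to $\alpha^i$ and $\alpha^i\beta$.
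These homology classes are $\alpha^{n-1-i}\beta\cap[SM]$ and $\alpha^{n-1-i}\cap[SM]$.
Since $(u_1)_!(\phi\cap[SM])=u_1^*\phi\cap[\Gamma_k]$, this is Definition \ref{def_classes}.

\textit{The orientations.}
Forgetting the coordinates $v_k,u_k,\dots,v_1$ one at a time makes $\Gamma_k$ a tower of sphere bundles over $SM$.
In \cite{Ste} it is oriented by $\alpha^{n-1}\beta\,\xi_1\cdots\xi_{2k-1}$, where $\xi_j$ restricts to the orientation class of the $j$-th fiber.
The fibers $S_pM$ carry the boundary orientation.
The fibers $\mathbb{S}^\lambda$ are understood to be oriented alike; some such convention is implicit in the statement, since reversing a single $\Gamma_k$ would change it.
There are $2k$ odd-dimensional factors, so the result is $(-1)^k$ times the local product orientation of $SM\times\mathbb{S}^\lambda\times S_pM\times\dots\times\mathbb{S}^\lambda$.
This is our orientation for $P_p=-(S_pM\times\mathbb{S}^\lambda)$.
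The sign of $\beta$ is left free in \cite{Ste}.
Reversing it there also reverses $[SM]$ and every $[\Gamma_k]$. This fixes all $A_k^i$ and negates all $B_k^i$, so it changes neither formula.

\begin{remark}
Lemma \ref{lemma_slide} also accounts for a point which is passed over in \cite{Ste}.
Before Lemma 7.4 of that paper, a class $\xi\in\Ho^{N-1}(SM\times_MSM)$ is chosen whose pullback under $(u_1,u_{m+1})$ is to be $\xi_{2m}$.
This map restricts to the same fiber inclusion on each of the spheres dual to $\xi_2,\xi_4,\dots,\xi_{2m}$, so for $m\geq2$ the pullback involves all of these classes.
The discrepancy is the difference between $u_1$ and $v_m$, and Lemma \ref{lemma_slide} shows that it disappears in the homology of the loop space.
\end{remark}

\end{document}
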